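\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem*{assA}{Assumption A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\fl}{fl}

\begin{document}
\title{Counting the faces of a light-tailed sample cloud via its limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For uniform samples from a convex body, the expected number of faces of the convex hull is governed by the affine surface area of the body, or by its number of flags if it is a polytope. For light-tailed densities on the whole of $\R^d$, asymptotic formulas have relied on spherical symmetry. In this work we remove that restriction. For Weibull-type densities that are homothetic up to a flat factor, the expected number of faces of each dimension, divided by $(\log n)^{(d-1)/2}$, is shown to converge to an explicit multiple of the centro-affine surface area of the convex hull of the limit set. The limit set need not be smooth or convex. For homothetic densities with a convex limit set we also find the order of growth in every case, and link it to Hilbert geometry. When that set is a polytope we obtain the exact leading term.
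\end{abstract}

\section{Introduction}

The convex hull of a sample is a natural multivariate counterpart of its range. Let $X_1,\ldots,X_n$ be independent copies of a random vector $X$ with density $f$ on $\R^d$, $d\ge2$. Write $P_n$ for their convex hull and $N_{n,k}$ for the number of its $k$-dimensional faces, $0\le k\le d-1$. The vertices of $P_n$ are the observations that are most extreme in some direction, so the growth of $\E N_{n,k}$ describes how many observations are needed to delimit the sample, and how they fit together. The problem of determining this growth goes back to R\'enyi and Sulanke (1963).

For the uniform distribution on a convex body the answer is geometric. The order of the expected number of vertices is given by the volume of the wet part (B\'ar\'any and Larman, 1988), and the coefficient of $n^{(d-1)/(d+1)}$ is a multiple of the affine surface area, for every body (Sch\"utt, 1994). For polytopes the order is $(\log n)^{d-1}$, with a coefficient proportional to the number of flags (B\'ar\'any and Buchta, 1993). Reitzner (2005) treats faces of all dimensions for smooth bodies and for polytopes.

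Much less is known for light-tailed densities with full support. For Gaussian samples, $\E N_{n,k}$ is asymptotic to an explicit multiple of $(\log n)^{(d-1)/2}$ (Raynaud, 1970; Affentranger and Schneider, 1992; Baryshnikov and Vitale, 1994). Carnal (1970) and Dwyer (1991) allow other radial profiles, and fluctuations have been studied by B\'ar\'any and Vu (2007), Calka and Yukich (2015) and Pafis and Pandis (2026). All of these works assume spherical symmetry. Without it, the available results are inequalities. B\'ar\'any et al.\ (2020) bound the number of vertices in terms of the probability of the wet part, and Pafis (2026) shows that this probability determines every $\E N_{n,k}$ up to constant factors when $f$ is log-concave. The light-tailed counterparts of the formulas of Sch\"utt and of B\'ar\'any and Buchta have been missing. We know of no earlier asymptotic formula even for independent coordinates with density proportional to $e^{-|x|^\beta}$, $\beta\ne2$.

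Extreme value theory suggests what should replace the convex body. Scaled light-tailed sample clouds typically converge onto a compact star-shaped limit set $G$ (Davis et al., 1988; Kinoshita and Resnick, 1991). Our main result, Proposition~\ref{prop:main}, states that if $-\log f$ grows regularly with index $\beta>0$, and $f$ is homothetic up to a flat factor, then
\[
\frac{\E N_{n,k}}{(\beta\log n)^{(d-1)/2}}\to c_{d,k}\,\Omega(\conv G),\qquad n\to\infty .
\]
Here $\Omega$ is the centro-affine surface area and $c_{d,k}$ is explicit. Any star-shaped set with a positive continuous radial function is allowed as $G$. The main obstacle is that faces might accumulate near directions in which $G$ is irregular. We exclude this through an inequality that involves only the surface area of $P_n$ and the hazard rates of one-dimensional projections.

Section~\ref{sec:def} describes the model and expresses face numbers as integrals over directions. Section~\ref{sec:link} contains the main result, followed by finer results for convex limit sets that remain informative when $\Omega$ vanishes. Examples are given in Section~\ref{sec:ex}, and Section~\ref{sec:disc} notes the cases that we do not resolve.

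\section{Background and definitions}
\label{sec:def}

Throughout, $m=d-1$, $\Sp$ is the unit sphere of $\R^d$ with surface measure $\mathrm{d}u$, and $|\cdot|$ denotes Euclidean norm or volume. Positive constants $c$ and $C$, and those implicit in $\asymp$, may depend on $f$. We use the uniform convergence theorem and Potter's bounds for regularly varying functions as given in Bingham et al.\ (1987, Section~1.5).

\subsection{Limit sets}

A \emph{gauge function} is a continuous function $g$ on $\R^d$, positive away from the origin, with $g(tx)=tg(x)$ for $t\ge0$. It need not be convex. Put $G=\{g\le1\}$ and $K=\conv G$. Let $\psi$ be a continuously differentiable function for which
\[
L(r)=r\psi'(r)
\]
is regularly varying at infinity with index $\beta>0$. Then $L\sim\beta\psi$ and $\inf_{s\ge1}L(\rho s)\sim L(\rho)$. Consequently, for large $\rho$,
\begin{equation}\label{eq:psi1}
\psi(\rho s)-\psi(\rho)\ge\tfrac12L(\rho)\log s,\qquad s\ge1,
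\end{equation}
and, locally uniformly in $t\ge0$,
\begin{equation}\label{eq:psi2}
\psi\{\rho+\rho t/L(\rho)\}-\psi(\rho)\to t,\qquad\rho\to\infty .
\end{equation}
Choose $r_n$ with $\psi(r_n)\sim\log n$ and set $L_n=\beta\log n$, so that $L(r_n)\sim L_n$. The condition
\begin{equation}\label{eq:log}
-\log f(x)\sim\psi\{g(x)\},\qquad|x|\to\infty,
\end{equation}
is the usual density criterion for $\{X_1/r_n,\ldots,X_n/r_n\}$ to converge onto $G$ (Balkema and Nolde, 2010), and we call $G$ the \emph{limit set}. By itself, \eqref{eq:log} does not determine the face numbers; see Remark~\ref{rmk:need}. We therefore specify the remainder.

\begin{assA}
The density $f$ is bounded and, for large $|x|$,
\[
f(x)=b(x)\exp[-\psi\{g(x)\}+\theta(x)],
\]
where $\theta$ and $b$ are measurable and
\begin{enumerate}
\item[(i)] $\sup\{|\theta(y)-\theta(x)|:|y-x|\le|x|L(|x|)^{-1/2}\}\to0$ as $|x|\to\infty$;
\item[(ii)] $b$ lies between two positive constants and, for almost every $\omega\in\Sp$, has a limit as $|x|\to\infty$ and $x/|x|\to\omega$.
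\end{enumerate}
\end{assA}

The factor $e^\theta$ is a version of the flat functions of Balkema and Embrechts (2007). It may, for instance, be a power of $|x|$ whose exponent is a Lipschitz function of the direction. The factor $b$ accommodates finite mixtures.

\subsection{Centro-affine surface area}

We refer to Schneider (2014) for convex geometry. Let $K$ be a convex body with the origin in its interior. Denote its support function by $h$, its gauge function by $g_K$ and its polar body by $K^\circ$. For a Borel set $B\subset\Sp$, let $S(K,B)$ be the area of the set of boundary points with an outer normal in $B$. The measure $S(K,\cdot)$ is weakly continuous in $K$.

By Alexandrov's theorem, for almost every $u\in\Sp$ there are a unique point $x_0\in K$ with $u\cdot x_0=h(u)$ and a positive semidefinite operator $R$ on $u^\perp$ such that
\begin{equation}\label{eq:alex}
h(u+t)=h(u)+t\cdot x_0+\tfrac12t\cdot Rt+o(|t|^2),\qquad t\in u^\perp .
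\end{equation}
The function $\sigma(u)=\det R$ is the density of the absolutely continuous part of $S(K,\cdot)$. The \emph{centro-affine surface area} is
\[
\Omega(K)=\int_{\Sp}\{\sigma(u)/h(u)^m\}^{1/2}\dd u .
\]
It is invariant under invertible linear maps and vanishes for polytopes. It also satisfies $\Omega(K^\circ)=\Omega(K)$ (Hug, 1996).

\subsection{Facets and their normals}
\label{sec:facets}

For $n>d$ the polytope $P_n$ is almost surely simplicial. Its faces of every dimension can be counted by inspecting one facet at a time. Given a basis $x_1,\ldots,x_d$ of $\R^d$ and a vector $\zeta\ne0$, let $\nu_+$ and $\nu_-$ be the numbers of positive and negative coordinates of $\zeta$ in this basis, and put
\[
\xi_k(x_1,\ldots,x_d;\zeta)=\frac12\binom{\nu_+}{m-k}+\frac12\binom{\nu_-}{m-k}\le2^d .
\]
This depends on $\zeta$ only through the line that it spans. The following is the classical $h$-vector count (McMullen, 1970), in polar form.

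\begin{lemma}\label{lem:count}
Let $P$ be a simplicial polytope with the origin in its interior, and suppose that $\zeta$ is not in the linear span of any $m$ vertices. Then the number of $k$-faces of $P$ is the sum of $\xi_k(\,\cdot\,;\zeta)$ over the vertex sets of its facets.
\end{lemma}

\begin{proof}
A facet with vertices $x_1,\ldots,x_d$ corresponds to a vertex of the simple polytope $P^\circ$. The edges there have directions $v_i$ with $v_i\cdot x_j=-\delta_{ij}$, so the function $y\mapsto\zeta\cdot y$ decreases along exactly $\nu_+$ of them and increases along the others. This vertex is therefore the highest point of exactly $\binom{\nu_+}{m-k}$ faces of dimension $m-k$. Each face has one highest point, and the $(m-k)$-faces of $P^\circ$ correspond to the $k$-faces of $P$. Now average the counts for $\zeta$ and $-\zeta$.
\end{proof}

For $u\in\Sp$ let $H(u,p)=\{x:u\cdot x=p\}$. The projection $u\cdot X$ has density, survival function and hazard rate
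\[
a(u,p)=\int_{H(u,p)}f,\qquad V(u,p)=\Pb(u\cdot X>p),\qquad\lambda(u,p)=a(u,p)/V(u,p).
\]
We write $\Pb_{u,p}$ and $\E_{u,p}$ when points are drawn independently from the density $f/a$ on $H(u,p)$. Let $D(x_1,\ldots,x_d)$ be $m!$ times the $m$-dimensional volume of the simplex with these vertices. For a symmetric function $\varphi\ge0$ of $d$ points, define
\[
I_n[\varphi](u)=\binom nd\int_\R\{1-V(u,p)\}^{n-d}\int_{H(u,p)^d}\varphi\prod_{i=1}^df(x_i)\dd x_1\cdots\mathrm{d}x_d\dd p .
\]
The affine Blaschke--Petkantschin formula (Schneider and Weil, 2008, Theorem~7.2.7) gives
\begin{equation}\label{eq:BP}
\E\sum_{F}\varphi(F)=\int_BI_n[D\varphi](u)\dd u,
\end{equation}
where $F$ runs over the facets of $P_n$ with outer normal in $B$. Let $Y_n$ be the $d$th largest of $u\cdot X_1,\ldots,u\cdot X_n$. It has density $d\binom ndV^m(1-V)^{n-d}a$, so
\begin{equation}\label{eq:IJ}
I_n[\varphi](u)=\frac1d\,\E J[\varphi](u,Y_n),\qquad J[\varphi](u,p)=\lambda(u,p)^m\,\E_{u,p}\varphi .
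\end{equation}
Under \eqref{eq:log} every open orthant has positive probability, so the origin is interior to $P_n$ except with exponentially small probability. For any fixed $\zeta\ne0$, Lemma~\ref{lem:count} and \eqref{eq:BP} then yield
\begin{equation}\label{eq:N}
\E N_{n,k}=\int_{\Sp}I_n[D\xi_k](u)\dd u+o(1).
\end{equation}

We will evaluate $\E_{u,p}(D\xi_k)$ in affine coordinates $w\in\R^m$ on $H(u,p)$, $p>0$. Write $\hat w=(1,w)$ and
\[
\Delta(w_1,\ldots,w_d)=|\det(\hat w_1,\ldots,\hat w_d)|\le\prod_{i=1}^d(1+|w_i|).
\]
An affine parametrization of $H(u,p)$ has the form $w\mapsto M\hat w$ with $M$ invertible. It turns $D$ into $\Delta$ times its Jacobian, and $\xi_k$ into $\xi_k(\hat w_1,\ldots,\hat w_d;M^{-1}\zeta)$. Let $e_1,\ldots,e_m$ be the standard basis of $\R^m$. If the line spanned by $M^{-1}\zeta$ converges to the line spanned by $(0,e_1)$, then this weight converges for almost every $(w_1,\ldots,w_d)$. The limiting constants will thus have the form
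\[
\gamma_k(\pi)=\E\big[\Delta(W_1,\ldots,W_d)\,\xi_k\{\hat W_1,\ldots,\hat W_d;(0,e_1)\}\big],
\]
with $W_1,\ldots,W_d$ independent and of law $\pi$ on $\R^m$. We write $\gamma_k^{\rm N}$ and $\gamma_k^{\rm E}$ when $\pi$ has independent standard normal and standard exponential coordinates, respectively.

In the normal case, restrict the matrix $(W_1,\ldots,W_d)$ to the subspace of $\R^d$ on which the coordinates sum to zero. This gives a standard Gaussian $m\times m$ matrix $W$ with $\Delta=d^{1/2}|\det W|$. The signs that define $\xi_k$ are those of $W^{-1}e_1$. By orthogonal invariance, its direction is uniform in that subspace and independent of $|\det W|$. Since $\E|\det W|=2^{m/2}\Gamma(d/2)/\pi^{1/2}$, we obtain
\begin{equation}\label{eq:c}
c_{d,k}:=\frac{\gamma_k^{\rm N}}d=\frac{2^{m/2}\,\Gamma(d/2)}{(\pi d)^{1/2}}\;\E\binom{\nu}{m-k},
\end{equation}
where $\nu$ is the number of observations above the sample mean in a univariate normal sample of size $d$.

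\section{Linking face numbers to the limit set}
\label{sec:link}

\subsection{Projections}

Formula \eqref{eq:IJ} involves the tail of a projection and the conditional spread of $X$ given that projection. Nolde and Wadsworth (2022) show, for coordinate projections, that marginalization amounts to minimizing the gauge function, and that the conditional scale can be read from its behaviour near the minimizer. We use both ideas in every direction, and prove the uniform estimates that this requires. From now on $p=\rho h(u)$, where $h$ is the support function of $K=\conv G$.

\begin{lemma}\label{lem:marg}
Let $f$ be bounded and satisfy \eqref{eq:log}. Then $a$ is bounded and, uniformly in $u$ as $\rho\to\infty$,
\begin{enumerate}
\item[(i)] for fixed $\eta,j\ge0$,
\[
\int_{H(u,h(u))\cap\{g\ge1+\eta\}}(1+|y|)^jf(\rho y)\dd y\le\exp[-\{(1+\eta)^\beta+o(1)\}\psi(\rho)];
\]
\item[(ii)] $-\log a(u,p)\sim-\log V(u,p)\sim\psi(\rho)$;
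\item[(iii)] $g(X)/\rho\to1$ in $\Pb_{u,p}$-probability, and $\E_{u,p}D\le C\rho^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density decays faster than any power, so $a$ is bounded. Fix $\delta\in(0,1)$. For large $\rho$ and $g(y)\ge1+\eta$, Potter's bounds give $-\log f(\rho y)\ge s\tau$, where
\[
s=(1-\delta)(1+\eta)^\beta\psi(\rho),\qquad\tau=\{g(y)/(1+\eta)\}^{\beta/2}.
\]
Since $s\tau\ge s+\tau-1$ for $s,\tau\ge1$, and $g(y)\ge c|y|$, part (i) follows.

The sets $G$ and $K$ have the same support function, so the minimum of $g$ on $H(u,h(u))$ is $1$. By uniform continuity, this hyperplane contains a disc on which $g\le1+\delta$, with radius not depending on $u$. Hence $a(u,p)\ge\exp[-\{(1+\delta)^\beta+o(1)\}\psi(\rho)]$. Together with (i) for $\eta=0$, this proves (ii) for $a$. Integrating in $p$ and using Potter's bounds again proves it for $V$. Finally, dividing (i) by $\rho^{-m}a(u,p)$, with $\eta>0$ and $j=1$, gives the convergence in (iii) and shows that $\E_{u,p}|X|/\rho$ is bounded. It remains to note that $D\le\rho^m\prod_i(1+|x_i|/\rho)$.
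\end{proof}

\begin{lemma}\label{lem:haz}
Under Assumption A, \eqref{eq:log} holds and, for large $\rho$,
\begin{equation}\label{eq:T}
\frac1{p\lambda(u,p)}=\E_{u,p}T(X),\qquad T(x)=\int_1^\infty s^m\frac{f(sx)}{f(x)}\dd s .
\end{equation}
For large $|x|$ we have $L\{g(x)\}T(x)\asymp1$. This product tends to $1$ along any sequence with $|x|\to\infty$ and $\sup_{s\ge1}|b(sx)/b(x)-1|\to0$. In particular, $p\lambda(u,p)\asymp L(\rho)$ uniformly in $u$.
\end{lemma}

\begin{proof}
Measure paths with the length element $L(|x|)^{1/2}|\mathrm{d}x|/|x|$. For large $|x|$, a path of length at most $1/2$ starting from $x$ stays in the ball of Assumption A(i). Cutting a longer path into such pieces, we find
\begin{equation}\label{eq:flat}
|\theta(y)-\theta(x)|\le\delta(r)(1+\ell)
\end{equation}
whenever $x$ and $y$ are joined by a path of length $\ell$ outside the ball of radius $r$. Here $\delta(r)\to0$ as $r\to\infty$. For large $|x|$ and $s\ge1$, the segment from $x$ to $sx$ has length
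\begin{equation}\label{eq:ray}
\int_1^sL(t|x|)^{1/2}\frac{\mathrm{d}t}t\le\int_1^sL\{tg(x)\}\frac{\mathrm{d}t}t=\psi\{sg(x)\}-\psi\{g(x)\}.
\end{equation}
By \eqref{eq:flat}, $\theta$ is bounded on every large sphere. Thus $\theta(x)=o[\psi\{g(x)\}]$, which gives \eqref{eq:log}.

Identity \eqref{eq:T} follows from $V(u,p)=p\int_1^\infty a(u,sp)\dd s$ and $a(u,sp)=s^m\int_{H(u,p)}f(sx)\dd x$. In the integral defining $T$, substitute $s=1+t/L$ with $L=L\{g(x)\}$, and set aside the bounded factor $b(sx)/b(x)$. By \eqref{eq:psi2}, \eqref{eq:flat} and \eqref{eq:ray}, the remaining integrand tends to $e^{-t}$. By \eqref{eq:psi1}, it is at most $C(1+t/L)^{m-L/4}\le C(1+t/16)^{-2}$ for large $|x|$. Dominated convergence proves the statements about $T$. Since $g\ge\rho$ on $H(u,p)$, the variable $L(\rho)T(X)$ is bounded under $\Pb_{u,p}$, and the last assertion follows from Lemma~\ref{lem:marg}(iii).
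\end{proof}

\subsection{A general upper bound}

This subsection uses only one-dimensional information. We say that \emph{condition (M)} holds, for a convex body $K$ with the origin in its interior and a constant $\Lambda$, if $a$ is bounded and, uniformly in $u$ as $\rho=p/h(u)\to\infty$,
\begin{equation}
-\log V(u,p)\sim\psi(\rho),\qquad p\lambda(u,p)\le\{\Lambda+o(1)\}L(\rho).\tag{M}
\end{equation}
By Lemmas~\ref{lem:marg} and~\ref{lem:haz}, Assumption A implies (M) with $K=\conv G$ and some $\Lambda$. We first check that only levels $\rho\sim r_n$ contribute to \eqref{eq:IJ}.

\begin{lemma}\label{lem:loc}
Suppose either that (M) holds and $\varphi=1$, or that Assumption A holds and $\varphi=D\xi_k$. There is a sequence $\delta_n\to0$ such that the events $\mathcal A_n=\{|Y_n/(r_nh(u))-1|\le\delta_n\}$ satisfy $\Pb(\mathcal A_n)\to1$ and
\[
I_n[\varphi](u)=\frac1d\,\E\{J[\varphi](u,Y_n);\mathcal A_n\}+O\{(\log n)^{-j}\}
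\]
for every $j$, both uniformly in $u$.
\end{lemma}

\begin{proof}
The variable $U_n=V(u,Y_n)$ is the $d$th smallest of $n$ independent uniform variables. Thus $|\log(nU_n)|\le(\log n)^{1/2}$ except with probability at most $(d+1)\exp\{-(\log n)^{1/2}\}$. By (M), this inequality implies $\mathcal A_n$ for a suitable $\delta_n\to0$.

In both cases there is $p_0$ such that $J[\varphi](u,p)\le C\{-\log V(u,p)\}^m$ for $p\ge p_0$; in the second case we use Lemma~\ref{lem:marg}(iii). Since $\E(-\log U_n)^{2m}=O\{(\log n)^{2m}\}$, the Cauchy--Schwarz inequality bounds the contribution of $\{Y_n\ge p_0\}\setminus\mathcal A_n$ as required. The integral $\int_\R\int_{H(u,p)^d}\varphi\prod_if(x_i)$ is bounded in $u$, because $a$ is bounded in the first case, and $f$ is bounded and rapidly decreasing in the second. The contribution of $\{Y_n<p_0\}$ is therefore at most $Cn^d\{1-\inf_uV(u,p_0)\}^{n-d}$, which is exponentially small.
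\end{proof}

\begin{prop}\label{prop:upper}
Under condition (M), the functions $L_n^{-m/2}I_n[D]$ are bounded in $L^2(\Sp)$ for large $n$. For every Borel set $B\subset\Sp$,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}L_n^{-m/2}\int_BI_n[D]\dd u\le\Big(\frac{m!\,\Lambda^m}d\Big)^{1/2}\int_B\Big(\frac\sigma{h^m}\Big)^{1/2}\dd u .
\end{equation}
\end{prop}

The idea is that $I_n[D]$, which counts facets, lies between two simpler quantities. The function $I_n[1]$ depends only on the projections, while $I_n[D^2]$ measures surface area, which is continuous in the hull. The argument parallels the use of H\"older's inequality in the extension of affine surface area by Lutwak (1991).

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:BP},
\begin{equation}\label{eq:CS}
I_n[D]^2\le I_n[1]\,I_n[D^2],\qquad\int_BI_n[D^2]\dd u=m!\,r_n^m\,\E S(P_n/r_n,B).
\end{equation}
Since $r_n$ is bounded by a power of $\log n$, Lemma~\ref{lem:loc} and (M) give, uniformly in $u$,
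\begin{equation}\label{eq:I1}
I_n[1](u)\le\frac{\Lambda^m+o(1)}d\Big\{\frac{L_n}{r_nh(u)}\Big\}^m .
\end{equation}

Next, $nV\{u,tr_nh(u)\}$ tends to infinity for $0<t<1$ and to zero for $t>1$. The support function of $P_n/r_n$ thus converges in probability to $h(u)$ for each $u$. Convergence of support functions on a dense set implies Hausdorff convergence, so $P_n/r_n\to K$ in probability. Applying (M) and Potter's bounds in the $2d$ coordinate directions gives
\[
\Pb\big(\max_i|X_i|>tr_n\big)\le2d\,n^{1-ct^{\beta/2}}
\]
for large $t$ and $n$. The surface areas of $P_n/r_n$ are therefore uniformly integrable, and $\E S(P_n/r_n,\cdot)\to S(K,\cdot)$ weakly.

The $L^2$ bound now follows from \eqref{eq:CS} and \eqref{eq:I1}. Let $I$ be the weak limit in $L^2$ of a subsequence of $L_n^{-m/2}I_n[D]$. For closed $B$, the same two displays and the portmanteau theorem give
\[
\Big(\int_BI\dd u\Big)^2\le\frac{m!\,\Lambda^m}d\,S(K,B)\int_Bh^{-m}\dd u .
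\]
Take for $B$ a closed spherical cap shrinking to $u$. Differentiation of measures yields $I^2\le(m!\,\Lambda^m/d)\,\sigma/h^m$ almost everywhere. Every subsequence has a further subsequence that converges weakly, and \eqref{eq:upper} follows.
\end{proof}

For log-concave densities this gives a bound with no assumption on the remainder in \eqref{eq:log}.

\begin{cor}\label{cor:lc}
If $f$ is log-concave and satisfies \eqref{eq:log}, then
\[
\limsup_{n\to\infty}\frac{\E N_{n,d-1}}{(\beta\log n)^{m/2}}\le(m!/d)^{1/2}\,\Omega(K).
\]
\end{cor}

\begin{proof}
The function $-\log V(u,\cdot)$ is convex with derivative $\lambda$. By Lemma~\ref{lem:marg}(ii), for each $\eta>0$,
\[
\eta p\lambda(u,p)\le\log V(u,p)-\log V(u,p+\eta p)=\{(1+\eta)^\beta-1+o(1)\}\psi(\rho).
\]
Letting $\eta\to0$ gives (M) with $\Lambda=1$. Take $B=\Sp$ in \eqref{eq:upper}.
\end{proof}

\subsection{Arbitrary limit sets}

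We can now prove the main result.

\begin{prop}\label{prop:main}
Under Assumption A, for every $0\le k\le d-1$,
\[
\lim_{n\to\infty}\frac{\E N_{n,k}}{(\beta\log n)^{(d-1)/2}}=c_{d,k}\,\Omega(\conv G),
\]
with $c_{d,k}$ as in \eqref{eq:c}.
\end{prop}

It may help to describe the geometry first. The outermost points of the scaled sample lie in a layer of thickness about $1/L_n$. Where $\partial K$ is curved, a hyperplane remains within this layer over a patch of diameter about $L_n^{-1/2}$, and each patch carries a bounded number of faces on average. The dents of $G$ have no effect, because almost every curved point of $\partial K$ is a density point of $\partial K\cap G$. For smooth convex level sets, the Gaussian limit that appears in the proof is that of Balkema and Embrechts (2007).

\begin{proof}
By Proposition~\ref{prop:upper} and $\xi_k\le2^d$, the functions $L_n^{-m/2}I_n[D\xi_k]$ are uniformly integrable, and their integrals over $\{\sigma=0\}$ tend to zero. In view of \eqref{eq:N} and Lemma~\ref{lem:loc}, it suffices to show that, for almost every $u$ with $\sigma(u)>0$,
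\begin{equation}\label{eq:goal}
J[D\xi_k](u,p)\sim\gamma_k^{\rm N}L(\rho)^{m/2}\{\sigma(u)/h(u)^m\}^{1/2},\qquad\rho\to\infty .
\end{equation}

\emph{Choice of direction.} Let $Z=\{\omega\in\Sp:g(\omega)=g_K(\omega)\}$. The point $x_0$ in \eqref{eq:alex} is extreme in $K$, so it belongs to $G$, and $x_0/|x_0|\in Z$. Let $Z_0\subset\Sp$ be a Borel null set that contains $\pm\zeta/|\zeta|$, the exceptional directions of Assumption A(ii), and the points of $Z$ that are not density points of $Z$. Radial projection between $\Sp$ and $\partial K$ is bi-Lipschitz. The set of $u$ with a unique support point $x_0$ and $x_0/|x_0|\in Z_0$ therefore has $S(K,\cdot)$-measure zero, and $\sigma=0$ almost everywhere on it. We may thus fix $u$ for which \eqref{eq:alex} holds, $R$ is positive definite and $x_0/|x_0|\notin Z_0$. Write $h=h(u)$ and $L=L(\rho)$. Constants may now depend on $u$.

\emph{Expansion of the gauge function.} Since $R$ is positive definite, $u$ is the only outer unit normal at $x_0$. For $z\in u^\perp$, the maximizing directions in $g_K(x_0+z)=\max_v\,v\cdot(x_0+z)/h(v)$ therefore tend to $u$ as $z\to0$. Taking $v=u+t$ with $t\in u^\perp$ small, \eqref{eq:alex} gives
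\begin{equation}\label{eq:exp}
g_K(x_0+z)-1=\max_t\frac{t\cdot z-\frac12t\cdot Rt+o(|t|^2)}{h(u+t)}=\frac{z\cdot R^{-1}z}{2h}+o(|z|^2).
\end{equation}
As $g\ge g_K$ and $g_K$ is convex, it follows that
\begin{equation}\label{eq:below}
g(x_0+z)\ge1+c\min(|z|^2,1),\qquad z\in u^\perp .
\end{equation}

\emph{The conditional law.} The vector $\zeta'=\zeta-(u\cdot\zeta/h)x_0$ is a nonzero element of $u^\perp$. Identify $u^\perp$ isometrically with $\R^m$ so that $R^{-1/2}\zeta'$ is a multiple of $e_1$. Put
\[
z=(hR/L)^{1/2}w,\qquad q_\rho(w)=f\{\rho(x_0+z)\}/f(\rho x_0).
\]
The origin is a density point of $\{z:g(x_0+z)=g_K(x_0+z)\}$. In any bounded set of $w$, these two gauge values thus agree outside a set whose measure tends to zero. For $|z|\le1$, the segment from $\rho x_0$ to $\rho(x_0+z)$ has length at most $C|w|$ in the sense of \eqref{eq:flat}, so $\theta$ changes along it by at most $o(1)(1+|w|)$. For bounded $w$, the ratio of the values of $b$ at its ends tends to $1$. With \eqref{eq:psi2} and \eqref{eq:exp}, these facts show that $q_\rho(w)\to e^{-|w|^2/2}$ locally in measure.

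For $|z|\le1$, \eqref{eq:psi1} and \eqref{eq:below} give $q_\rho(w)\le C\exp(-c|w|^2+|w|)$. The integral of $(1+|w|)q_\rho(w)$ over $\{|z|>1\}$ is at most $CL^{d/2}e^{-c\psi(\rho)}$, by \eqref{eq:below}, Lemma~\ref{lem:marg}(i) and \eqref{eq:log}. Hence
\begin{equation}\label{eq:L1}
\int_{\R^m}(1+|w|)\,\big|q_\rho(w)-e^{-|w|^2/2}\big|\dd w\to0 .
\end{equation}

\emph{Conclusion.} For the parametrization $M\hat w=\rho(x_0+z)$, the vector $M^{-1}\zeta$ is proportional to $(u\cdot\zeta/h,\,(L/h)^{1/2}R^{-1/2}\zeta')$. Its span converges to that of $(0,e_1)$. By \eqref{eq:L1} and the observations in Section~\ref{sec:facets},
\[
\E_{u,p}(D\xi_k)\sim\gamma_k^{\rm N}\rho^m(h/L)^{m/2}\sigma(u)^{1/2}.
\]
Moreover, $X/\rho\to x_0$ in $\Pb_{u,p}$-probability. By Lemma~\ref{lem:haz} and Assumption A(ii), the bounded variable $L\,T(X)$ then tends to $1$ in probability, so $\lambda(u,p)\sim L/(\rho h)$. Substitution into \eqref{eq:IJ} gives \eqref{eq:goal}.
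\end{proof}

\begin{rmk}
The Cauchy--Schwarz inequality gives $\Omega(K)^2\le\int h\sigma\int h^{-d}\le d^2|K||K^\circ|$. If $G=-G$, the Blaschke--Santal\'o inequality then shows that, for given $\beta$, the limit in Proposition~\ref{prop:main} is largest exactly when $K$ is an ellipsoid.
\end{rmk}

\begin{rmk}\label{rmk:need}
Assumption A cannot be replaced by \eqref{eq:log}. Take gauge functions $g_j\ge|\cdot|/2$ of polytopes converging to the unit ball, and radii $0=t_1<t_2<\cdots$ tending to infinity. Let $f$ be a constant multiple of the function equal to $\exp\{-g_j(x)^2\}$ for $t_j\le|x|<t_{j+1}$. Then \eqref{eq:log} holds, with the ball as limit set. Given $t_1,\ldots,t_j$, the density obtained with $t_{j+1}=\infty$ satisfies Assumption A with $\Omega=0$, so it has $\E N_{n_j,k}<(\log n_j)^{m/2}/j$ for some $n_j\ge j$. By continuity in total variation, this persists once $t_{j+1}$ is large enough, whatever the later radii. The normalized face numbers of the resulting $f$ have lower limit zero.
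\end{rmk}

\subsection{Convex limit sets}

When $\Omega(K)=0$, Proposition~\ref{prop:main} does not identify the rate of growth. For convex $G$, the rate is determined by how closely $G$ and its polar fit together. Define
\[
\Pi(\varepsilon)=\big|\{(x,y)\in G\times G^\circ:x\cdot y\ge1-\varepsilon\}\big|,\qquad\Phi(\varepsilon)=\varepsilon^{-d-1}\Pi(\varepsilon).
\]

\begin{prop}\label{prop:convex}
Suppose that Assumption A holds with $\theta=0$ and $G$ convex. Then
\[
\E N_{n,k}\asymp\Phi(1/\log n),\qquad0\le k\le d-1 .
\]
In particular, the limit sets $G$ and $G^\circ$ give the same order of growth.
\end{prop}

\begin{proof}
Write $L=L(\rho)$, and let $Q=\{y\in H(u,h(u)):g(y)\le1+1/L\}$. We first show that, uniformly in $u$ for large $\rho$,
\begin{equation}\label{eq:Q}
J[D\xi_k](u,p)\asymp L^m|Q| .
\end{equation}
Choose $x_0\in Q$ with $g(x_0)=1$. For $t\ge1$, convexity gives $g\ge1+t/L$ on the part of the hyperplane outside $x_0+t(Q-x_0)$. By John's theorem there are affine coordinates $w$ on the hyperplane in which $Q$ lies between the centred balls of radii $1$ and $m$. By \eqref{eq:psi1} and \eqref{eq:psi2}, in these coordinates $e^{\psi(\rho)}f(\rho y)$ is at least $c$ on the unit ball, and everywhere at most
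\[
C(1+c|w|/L)^{-L/2}\le C(1+|w|)^{-m-2}.
\]
As $\lambda\asymp L/\rho$, this proves the upper bound in \eqref{eq:Q}.

For the lower bound, consider the integral of $\Delta\,\xi_k(\hat w_1,\ldots,\hat w_d;\zeta^*)$ over $d$-tuples in the unit ball. We need it to be bounded below for $\zeta^*=(\alpha,\eta)\in\Sp$. It is lower semicontinuous in $\zeta^*$ by Fatou's lemma, so positivity suffices. If $\eta=0$, take a small simplex around the origin. Otherwise take $w_d=0$, and small linearly independent $w_1,\ldots,w_m$ whose sum is a positive multiple of $\eta$. In each case at least $m$ coordinates of $\zeta^*$ have the same strict sign, so $\xi_k\ge1/2$ on an open set of tuples. This proves \eqref{eq:Q}.

Let $v(u,\varepsilon)$ be the volume of the cap $\{x\in G:u\cdot x\ge(1-\varepsilon)h(u)\}$. It increases with $\varepsilon$. Shrinking the cap towards $x_0$ shows that $\varepsilon^{-d}v(u,\varepsilon)$ is non-increasing. For $\varepsilon=1/(L+1)$ the base of the cap is $(1-\varepsilon)Q$. The cap contains the cone over this base with apex $x_0$, and is contained in the union of the sets $sQ$, $1-\varepsilon\le s\le1$. Thus $v(u,\varepsilon)\asymp|Q|/L$. Lemma~\ref{lem:loc}, \eqref{eq:N} and \eqref{eq:Q} now give
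\[
\E N_{n,k}\asymp(\log n)^d\int_{\Sp}v(u,1/\log n)\dd u,
\]
where the error terms are absorbed because the right-hand side is bounded below. Finally, writing $y=su/h(u)$, we have for $\varepsilon\le1/2$
\begin{equation}\label{eq:Pi}
\Pi(\varepsilon)=\int_{\Sp}\int_{1-\varepsilon}^1v\Big(u,1-\frac{1-\varepsilon}s\Big)\frac{s^m}{h(u)^d}\dd s\dd u\asymp\varepsilon\int_{\Sp}v(u,\varepsilon)\dd u .
\end{equation}
For the lower bound in \eqref{eq:Pi}, restrict to $s\ge1-\varepsilon/2$ and use $v(u,\varepsilon/2)\ge2^{-d}v(u,\varepsilon)$.
\end{proof}

The growth exponent of $\Phi$ is a familiar invariant. Equip the interior of $G$ with its Hilbert metric, defined as half the logarithm of the cross-ratio. Let $\mathcal V(t)$ be the Holmes--Thompson volume of the ball of radius $t$ about the origin. The upper and lower limits of $t^{-1}\log\mathcal V(t)$ are the upper and lower \emph{volume entropies} of $G$ (Berck et al., 2010). Vernicos and Walsh (2021) relate them to the best approximation of $G$ by polytopes. Light-tailed samples provide a random counterpart.

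\begin{cor}\label{cor:hilbert}
Under the conditions of Proposition~\ref{prop:convex}, the upper and lower limits of $\log\E N_{n,k}/\log\log n$ are half the upper and lower volume entropies of $G$.
\end{cor}

\begin{proof}
The dual unit ball of the Hilbert metric at $x$ is half the difference body of $(G-x)^\circ$. By the Brunn--Minkowski and Rogers--Shephard inequalities, the volume density is comparable to
\[
|(G-x)^\circ|=\int_{G^\circ}(1-x\cdot y)^{-d-1}\dd y;
\]
see also Faifman (2024). Since $1-(1-\varepsilon)x\cdot y=\varepsilon+(1-\varepsilon)(1-x\cdot y)$, the Hilbert volume of $(1-\varepsilon)G$ is comparable, for small $\varepsilon$, to
\[
\int_{G\times G^\circ}(\varepsilon+1-x\cdot y)^{-d-1}\dd x\dd y=(d+1)\int_0^\infty\frac{\Pi(s)}{(\varepsilon+s)^{d+2}}\dd s .
\]
The function $\Pi$ is increasing and bounded, and \eqref{eq:Pi} gives $\Phi(s)\le C\Phi(\varepsilon)$ for $\varepsilon\le s\le1/2$. The last integral therefore lies between $c\,\Phi(\varepsilon)$ and $C\,\Phi(\varepsilon)\log(1/\varepsilon)$. For large $t$, the ball of radius $t$ lies between $(1-Ce^{-2t})G$ and $(1-ce^{-2t})G$. The result follows on taking $\varepsilon=1/\log n$.
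\end{proof}

\subsection{Polytopal limit sets}

A \emph{flag} of a polytope is a chain $F_0\subset\cdots\subset F_m$ of faces with $\dim F_j=j$. We write $\fl(G)$ for the number of flags of $G$, which equals that of $G^\circ$.

\begin{prop}\label{prop:poly}
Suppose that Assumption A holds with $\theta=0$ and $G$ a convex polytope. Suppose also that $b(x)-b_\infty(x/|x|)\to0$ as $|x|\to\infty$, for a continuous function $b_\infty$. Then
\[
\E N_{n,k}\sim\frac{\gamma_k^{\rm E}}{d!}\,\fl(G)\,(\log\log n)^{d-1},\qquad0\le k\le d-1 .
\]
\end{prop}

As in the uniform case of B\'ar\'any and Buchta (1993), every flag makes the same contribution. Most of it comes from directions whose distances to the faces of the flag have widely different orders. In those directions the conditional law of $X$ is asymptotically a product of exponential laws.

\begin{proof}
\emph{Subdivision.} Represent the direction $u$ by $y=u/h(u)\in\partial G^\circ$, and subdivide $\partial G^\circ$ barycentrically. There is one simplex for each flag $F_0\subset\cdots\subset F_m$ of $G^\circ$, with vertices at the centroids $y_0,\ldots,y_m$ of these faces. Choose $\zeta$ with $(y_0-y_1)\cdot\zeta\ne0$ for every flag. We show that each simplex contributes $\{\gamma_k^{\rm E}/d!+o(1)\}(\log L_n)^m$ to \eqref{eq:N}.

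By \eqref{eq:BP}, this contribution is unchanged when an invertible linear map is applied to both the sample and $\zeta$. The hypotheses are also preserved. We may therefore use $s=y_0\cdot x$ and $z_j=(y_{j-1}-y_j)\cdot x$, $1\le j\le m$, as orthonormal coordinates. The simplex becomes
\[
\{y=(1,-t):1\ge t_1\ge\cdots\ge t_m\ge0\}.
\]
The facet $F_m$ is dual to the vertex $(1,0)$ of $G$, and equals $\{(1,-\tau):\tau\in\mathcal F\}$ for a polytope $\mathcal F\subset\R^m$. The point $y_j$ corresponds to $\tau=e_1+\cdots+e_j$. The face of $\mathcal F$ corresponding to $F_j$ spans the first $j$ coordinates and lies in $\{\tau_j\ge0\}$. It follows that the last nonzero coordinate of any nonzero $\tau\in\mathcal F$ is positive.

The hyperplane $H(u,h(u))$ consists of the points $x=(1+t\cdot z,z)$, $z\in\R^m$. Since $g$ is the support function of $G^\circ$,
\begin{equation}\label{eq:gpoly}
g(x)-1\ge\max_{\tau\in\mathcal F}\,(t-\tau)\cdot z,
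\end{equation}
with equality when $|z|$ is small. We also have $h(u)=1/|y|$ and $\mathrm{d}u=|y|^{-d}\dd t$, while the map $z\mapsto x$ has Jacobian $|y|$.

\emph{A uniform bound.} The barycentric weights of $y$ on $y_j,\ldots,y_m$ sum to $t_j$. Each of these centroids can be moved a fixed distance within its face in the directions corresponding to $\pm e_j$. Hence $t\pm ct_je_j\in\mathcal F$, and \eqref{eq:gpoly} gives
\begin{equation}\label{eq:coerc}
g(x)-1\ge c\max_jt_j|z_j| .
\end{equation}
Write $L=L(\rho)$. The set $Q$ in \eqref{eq:Q} is uniformly bounded, so \eqref{eq:coerc} implies $|Q|\le C\prod_j(1+Lt_j)^{-1}$. Therefore
\begin{equation}\label{eq:polybound}
J[D\xi_k](u,p)\le C\prod_{j=1}^m(t_j+1/L)^{-1}.
\end{equation}

\emph{The conditional law.} Consider any sequence along which
\begin{equation}\label{eq:sep}
\rho\to\infty,\qquad t_1\to0,\qquad t_{j+1}/t_j\to0\quad(1\le j<m),\qquad Lt_m\to\infty,
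\end{equation}
and put $z_j=w_j/(Lt_j)$. For fixed $w$ we have $z\to0$, so eventually
\[
L\{g(x)-1\}=\sum_jw_j+\max_{\tau\in\mathcal F}\Big(-\sum_j\tau_jw_j/t_j\Big).
\]
Suppose that all $w_j$ are positive. At each nonzero vertex $\tau$ of $\mathcal F$, the term from the last nonzero coordinate dominates and is negative. The maximum is then eventually attained at $\tau=0$. If instead some $w_j$ is negative, the choice $\tau=e_1+\cdots+e_j$ shows that the maximum tends to infinity. By \eqref{eq:psi2}, $e^{\psi(\rho)}f(\rho x)$ converges for almost every $w$ to a positive multiple of
\[
\exp(-w_1-\cdots-w_m)\,\mathbf 1\{\min_jw_j>0\}.
\]
By \eqref{eq:psi1} and \eqref{eq:coerc}, it is bounded by $C(1+|w|)^{-m-2}$.

For the parametrization $M\hat w=\rho x$, the vector $M^{-1}\zeta$ is proportional to $(y\cdot\zeta,\,Lt_1z_1(\zeta),\ldots,Lt_mz_m(\zeta))$. As $z_1(\zeta)\ne0$, its span converges to that of $(0,e_1)$. Dominated convergence gives
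\[
\E_{u,p}(D\xi_k)\sim\gamma_k^{\rm E}\rho^m|y|\prod_j(Lt_j)^{-1}.
\]
The assumption on $b$, with Lemmas~\ref{lem:marg}(iii) and~\ref{lem:haz}, gives $\lambda(u,p)\sim L|y|/\rho$ uniformly in $u$. Thus, under \eqref{eq:sep},
\begin{equation}\label{eq:polylim}
|y|^{-d}J[D\xi_k](u,p)\sim\gamma_k^{\rm E}\prod_{j=1}^m(t_j+1/L)^{-1}.
\end{equation}

\emph{Integration.} By Lemma~\ref{lem:loc} we need only consider $\rho\sim r_n$, so that $L\sim L_n$. Substitute $s_j=\log(1+L_nt_j)$. The measure $\prod_j(t_j+1/L_n)^{-1}\dd t$ becomes Lebesgue measure on
\[
\log(1+L_n)\ge s_1\ge\cdots\ge s_m\ge0,
\]
a simplex of volume $\{1+o(1)\}(\log L_n)^m/m!$. Let $\mathcal S_n$ be the part on which each of these $m+1$ inequalities holds with a gap of at least $(\log L_n)^{1/2}$. Every sequence of points in $\mathcal S_n$ satisfies \eqref{eq:sep}, so \eqref{eq:polylim} holds uniformly there. The remaining part has volume $o\{(\log L_n)^m\}$, and is negligible by \eqref{eq:polybound}. Including the factor $1/d$ from Lemma~\ref{lem:loc} gives the stated contribution.
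\end{proof}

\section{Examples}
\label{sec:ex}

For Gaussian samples, $\beta=2$ and $\Omega(G)=2\pi^{d/2}/\Gamma(d/2)$. Proposition~\ref{prop:main} returns the classical formula
\[
\E N_{n,k}\sim\mu_{n,k}:=\frac{2^d}{d^{1/2}}\,\E\binom\nu{m-k}\,(\pi\log n)^{m/2},
\]
which we use as a benchmark.

\subsection{Independent Weibull-type coordinates}

Let $f(x)\propto\exp(-\sum_i|x_i|^\beta)$ with $\beta>1$, so that $G$ is the unit ball of $\ell_\beta$. Parametrizing by boundary points,
\[
\Omega(G)=(\beta-1)^{m/2}\int_{\partial G}\prod_i|x_i|^{\beta/2-1}\,\{x\cdot u(x)\}\dd x,
\]
where $u(x)$ is the outer unit normal. Integrating $\prod_i|x_i|^{\beta/2-1}e^{-|x_i|^\beta}$ over $\R^d$ in polar coordinates shows that the last integral equals $\beta(2\pi^{1/2}/\beta)^d/\Gamma(d/2)$. Proposition~\ref{prop:main} gives
\[
\E N_{n,k}\sim\{2(1-1/\beta)\}^{(d-1)/2}\,\mu_{n,k}.
\]

The factor vanishes as $\beta\to1$. At $\beta=1$ the coordinates are Laplace, and $G$ is a cross-polytope with $2^dd!$ flags. Proposition~\ref{prop:poly} gives $\E N_{n,k}\sim2^d\gamma_k^{\rm E}(\log\log n)^{d-1}$. In the plane $\gamma_k^{\rm E}=1$, so the expected number of vertices is asymptotic to $4\log\log n$. More generally, each corner of a convex polygonal limit set contributes $\log\log n$.

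\subsection{Gaussian mixtures}

Let $f$ be a finite mixture of centred Gaussian densities with distinct covariance matrices $\Sigma_j$. Assumption A holds with $\theta=0$, $\psi(r)=r^2/2$ and $g(x)^2=\min_jx\cdot\Sigma_j^{-1}x$. The limit set is a union of ellipsoids, and is typically not convex. On the directions where $u\cdot\Sigma_ju$ is the largest, the integrand of $\Omega$ equals $(\det\Sigma_j)^{1/2}(u\cdot\Sigma_ju)^{-d/2}$. This is proportional to the density of the direction of a vector $Z_j\sim N(0,\Sigma_j^{-1})$. Hence
\[
\frac{\E N_{n,k}}{\mu_{n,k}}\to\sum_j\Pb\big(Z_j\cdot\Sigma_jZ_j>Z_j\cdot\Sigma_lZ_j\text{ for all }l\ne j\big),
\]
whatever the positive mixing weights. For the planar mixture with $\Sigma_1={\rm diag}(1,s^2)$ and $\Sigma_2={\rm diag}(s^2,1)$, $0<s<1$, the limit is $(4/\pi)\arctan s$.

\subsection{Skewed hyperbolic distribution}

Let $f(x)\propto\exp\{-(1+|x|^2)^{1/2}+\kappa x_1\}$ with $0<\kappa<1$. Here $\beta=1$ and $g(x)=|x|-\kappa x_1$, so $G^\circ$ is a unit ball whose centre is at distance $\kappa$ from the origin. Therefore
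\[
\E N_{n,k}\sim c_{d,k}(\log n)^{m/2}\int_{\Sp}(1-\kappa u_1)^{-m/2}\dd u .
\]
For $d=3$ the integral is $(2\pi/\kappa)\log\{(1+\kappa)/(1-\kappa)\}$. Skewness can thus make the leading coefficient arbitrarily large, in contrast with the symmetric case.

\section{Discussion}
\label{sec:disc}

For the densities considered here, the limit set plays the part that the supporting body plays for uniform samples. Affine surface area is replaced by its centro-affine version, reflecting the special role of the origin in the scaling, and flags again govern the polytopal case. Formula \eqref{eq:IJ} explains the link: the density of facets in a direction is the product of a power of a hazard rate and a conditional volume, and both can be read from the gauge function.

Some cases remain unresolved. If $G$ is not convex and $\Omega(\conv G)=0$, we obtain only $\E N_{n,k}=o\{(\log n)^{(d-1)/2}\}$. For a convex set with $\Omega(G)=0$ that is not a polytope, we have the order of growth but no constant. We do not know the best constant in Corollary~\ref{cor:lc}. We have also required the origin to be interior to $G$, which excludes distributions on an orthant, where the boundary of the support produces further faces. Finally, our results concern expectations. Variances and limit laws would require control of the dependence between nearby directions.

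\end{document}
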